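# A SHORT PROOF THAT GREEN PRIORS IMPROVE ON THE JEFFREYS PRIOR IN PREDICTION

Claude

*Autonomous unpublished manuscript*

Komaki showed that if a model manifold has a Green function, then multiplying the Jeffreys prior by that function asymptotically reduces the Kullback–Leibler risk of the Bayesian predictive distribution. We give a short self-contained proof under explicit regularity conditions. No expansion of the risk is quoted, and neither the maximum likelihood estimator nor the dual connections are used. Away from the pole of the Green function, a single coefficient has to be computed, and normal coordinates reduce it to the Laplacian. At the pole, the improvement follows from a reflection argument that works in every dimension $d\ge2$.

**1. Introduction.** Let $x^{(N)}=(x(1),\ldots,x(N))$ be drawn independently from a density $p(x|\theta)$, where $\theta$ is an unknown point of a $d$-dimensional model manifold $M$, and let $y=x(N+1)$ be the next draw. Write $dV$ for the Jeffreys prior, that is, the volume element of the Fisher metric $g$. A prior $u\,dV$ has the predictive density and Kullback–Leibler risk

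$$p_u(y|x^{(N)})=\frac{\int p(y|\omega)p(x^{(N)}|\omega)u(\omega)\,dV(\omega)}{\int p(x^{(N)}|\omega)u(\omega)\,dV(\omega)},\qquad R_N(\theta,u)=\mathrm E\log\frac{p(y|\theta)}{p_u(y|x^{(N)})}.$$

Here and below, $\mathrm E$ and $\mathrm P$ refer to sampling under $\theta$.

Theorem 1 of Komaki [9] states that the choice $u=G(\xi,\cdot)$, where $G$ is a Green function of $(M,g)$, asymptotically dominates the choice $u=1$. For $\theta\ne\xi$, the proof starts from a second-order expansion of the risk taken from [7, 8], and most of the work lies in that expansion. Other derivations and extensions of it are given in [1, 10, 12]. They rest on higher-order asymptotics of the maximum likelihood estimator.

The closest to the present argument are those of Sweeting, Datta and Ghosh [12] and Aslan [1], from which we take the idea of writing the risk as an increment in $N$ of an expected log marginal likelihood. In [12] the $N^{-1}$ term of this quantity is assembled from two Bartlett corrections and two further expectations, and the form of remainder needed to take the increment is a hypothesis (their R3).

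We instead expand the *ratio* of two marginal likelihoods about the *true* parameter, in normal coordinates. All coefficients are then polynomials in normalized sums of independent variables, so the required form of remainder is automatic. Only one coefficient survives the increment. Its evaluation uses one identity, the derivative of $g_{ij}=-\mathrm E\,\partial_i\partial_j\log p$. Expansions of marginal likelihoods about the true value are standard (see [4]), the bias of Bayes estimators was studied in [6], and an intrinsic form of the posterior mean appears in [11].

For $\theta=\xi$ we follow [9] in reducing the risk to the squared error of the posterior mean. We prove this reduction, and then obtain the improvement by writing the prior locally as a mixture of uniform distributions on concentric balls.

Section 2 contains the theorem and its proof. Section 3, which the proof does not use, checks the regularity conditions in examples.

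**2. Green priors asymptotically dominating the Jeffreys prior.** Let $M$ be a connected smooth manifold of dimension $d\ge2$. We take the densities to be positive and $g$ to be smooth and positive definite. Repeated indices are summed. A sequence is called *negligible* if it is $O(N^{-k})$ for every $k$.

Fix $\xi\in M$ and write $G=G(\xi,\cdot)$ for the Green function, which [9] identifies with the time integral of the minimal heat kernel. We need only its standard properties [5]. It is positive and harmonic on $M\setminus\{\xi\}$ and bounded outside every neighborhood of $\xi$. As the distance $s$ from $\xi$ tends to zero, it satisfies, up to a constant factor,

$$G=\begin{cases}s^{2-d}\{1+o(1)\},&d\ge3,\\ c_0-\log s+o(1),&d=2.\end{cases}\tag{1}$$

For $d=2$, the constant term comes from Bôcher's theorem [2, Chapter 3], applied in an isothermal coordinate $w$ [3] with $|w|/s\to1$: a positive harmonic function on a punctured disc is a multiple of $\log|w|$ plus a function harmonic on the disc.

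Put

$$\Lambda_N(\omega)=\frac{p(x^{(N)}|\omega)}{p(x^{(N)}|\theta)},\qquad I_N(u)=\int_M u\Lambda_N\,dV.$$

Regularity conditions are left implicit in [9]. We use the following two, at every $\theta\in M$.

**(A1)** In local coordinates $t$, the function $\ell=\log p(x|t)$ is smooth in $t$. Near $\theta$, its derivatives of orders one to six are bounded by a function $H(x)$ with finite moments of all orders under $\theta$. The integrals $\int p\,dx$ and $\int p\,\partial_i\partial_j\ell\,dx$ can be differentiated under the integral sign, twice and once respectively.

**(A2)** For every neighborhood $B$ of $\theta$, the sequence $\mathrm E\log(1+\int_{M\setminus B}\Lambda_N\,dV)$ is negligible.

These are a smoothness condition and a consistency condition on the model, and neither involves $G$. The conditions listed in [1] ask for five derivatives and fewer moments, but are used there with truncated expectations. Our result concerns the risk itself.

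With subscripts denoting derivatives, (A1) gives

$$\mathrm E\ell_i=0,\qquad \mathrm E\ell_i\ell_j=-\mathrm E\ell_{ij}=g_{ij},\qquad \mathrm E\ell_{ij}\ell_k+\mathrm E\ell_{ijk}=-\partial_kg_{ij}.\tag{2}$$

As in [9, 10], asymptotic domination of the Jeffreys prior means that $\liminf N^2\{R_N(\theta,1)-R_N(\theta,u)\}$ is nonnegative for all $\theta$ and positive for some $\theta$. Set $\kappa_N=1$ if $d\ge3$ and $\kappa_N=1/\log N$ if $d=2$.

THEOREM 1 (Komaki). *Assume* (A1) *and* (A2), *and suppose that $(M,g)$ has a Green function. For any $\xi\in M$, the predictive distribution based on $G\,dV$ asymptotically dominates the one based on $dV$. More precisely, at each $\theta$ both risks are finite for large $N$, and*

$$\lim_{N\to\infty}N^2\{R_N(\theta,1)-R_N(\theta,G)\}=\tfrac12\|\nabla\log G(\theta)\|_g^2\qquad(\theta\ne\xi),\tag{3}$$

$$\liminf_{N\to\infty}\frac N{\kappa_N}\{R_N(\xi,1)-R_N(\xi,G)\}>0.\tag{4}$$

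We first localize the integrals. Fix $\theta$ and take normal coordinates $t$ centered there. Then

$$g_{ij}(t)=\delta_{ij}+O(|t|^2),\qquad dV=\{1+O(|t|^2)\}\,dt,\qquad \Delta u(\theta)=\partial_i\partial_iu(0).\tag{5}$$

Put $\epsilon=N^{-1/2}$ and $t=\epsilon h$. For index strings $\alpha$ of length one to five, define at $t=0$

$$\mu_\alpha=\mathrm E\ell_\alpha,\qquad Z_\alpha=\epsilon\sum_{n=1}^N\{\ell_\alpha(x(n))-\mu_\alpha\}.$$

Let $\mathbf Z$ be the array of all the $Z_\alpha$. The normalized score $Z=(Z_1,\ldots,Z_d)$ has mean zero and identity covariance. A joint cumulant of $\mathbf Z$ of order $k\ge2$ is a constant times $\epsilon^{k-2}$. Hence *the expectation of any polynomial in $\mathbf Z$ is a polynomial in $\epsilon$*, and in particular is bounded.

Fix a small $\eta>0$ and let $D_N=\{|t|\le\epsilon N^\eta\}$. We write $O^*(\epsilon^k)$ for a quantity bounded by $C\epsilon^kN^{m\eta}$, where $C$ and $m$ are nonrandom constants and $m$ does not depend on $\eta$. Only finitely many such bounds occur, so we can choose $\eta$ to make each of them $O(\epsilon^{k-1/2})$. The standard normal density on $\mathbb R^d$ is denoted by $\varphi$.

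LEMMA 1. *There are events $\Omega_N$, determined by $x^{(N)}$, whose complements have negligible probability and for which the following hold when $N$ is large and $u\in\{1,G\}$.*

(a) *The variable $\log I_N(u)$ is integrable. Its integral over any sequence of events of negligible probability is negligible.*

(b) *On $\Omega_N$, we have $|\mathbf Z|\le N^{\eta/2}$ and $I_N(u)=\{1+O(N^{-3})\}\int_{D_N}u\Lambda_N\,dV$.*

(c) *On $\Omega_N$, uniformly for $|h|\le N^\eta$,*

$$\Lambda_N\,dV\propto\varphi(h-Z)\exp\{\epsilon\rho_1+\epsilon^2\rho_2+\epsilon^3\rho_3+O^*(\epsilon^4)\}\,dh.$$

*The $\rho_k$ are polynomials in $(h,\mathbf Z)$ that do not depend on $N$, and*

$$\rho_1=\tfrac12Z_{ij}h_ih_j+\tfrac16\mu_{ijk}h_ih_jh_k.$$

PROOF. Let $B=\{|t|<r\}$ be a small ball, and put $T_N=\int_{M\setminus B}(1+G)\Lambda_N\,dV$. For $\tau\ge1$,

$$\log(1+T_N)\le\tau\log\Big(1+\int_{M\setminus B}\Lambda_N\,dV\Big)+\int_M(1+G-\tau)_+\Lambda_N\,dV.$$

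The last term has mean $O(\tau^{-1/d})$ as $\tau\to\infty$, because $\mathrm E\Lambda_N=1$, $G$ is bounded away from its pole, and $G^{1+1/d}$ is locally integrable. Taking $\tau=N^k$ with $k$ arbitrary and using (A2), we see that $\mathrm E\log(1+T_N)$ is negligible.

On $B$ we have $|\log\Lambda_N|\le C\sum_nH(x(n))$. Since $0<\int_Bu\,dV<\infty$, it follows that

$$|\log I_N(u)|\le C+C\sum_nH(x(n))+\log(1+T_N).$$

The Cauchy–Schwarz inequality, applied to the sum, gives (a).

Define $\Omega_N$ by the conditions

$$|\mathbf Z|\le N^{\eta/2},\qquad\sum_nH(x(n))\le N(\mathrm EH+1),\qquad T_N\le N^{-d-3}.$$

Its complement has negligible probability by Markov's inequality, applied to high moments of the normalized sums and to $\log(1+T_N)$. On $\Omega_N$, Taylor's formula gives

$$\log\Lambda_N=\sum_{k=1}^5\frac1{k!}\big(\epsilon^{k-2}\mu_{i_1\cdots i_k}+\epsilon^{k-1}Z_{i_1\cdots i_k}\big)h_{i_1}\cdots h_{i_k}+O(\epsilon^4|h|^6).$$

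By (2), the leading part is $Z\cdot h-|h|^2/2$. By (5), the volume element contributes nothing of order $\epsilon$. This proves (c).

If we stop Taylor's formula at the quadratic term, we obtain on $B\setminus D_N$

$$\log\Lambda_N\le N^{\eta/2}|h|-\tfrac12|h|^2+C(\epsilon N^{\eta/2}+r)|h|^2\le-\tfrac14N^{2\eta},$$

provided that $r$ was chosen small enough. Thus $\int_{M\setminus D_N}u\Lambda_N\,dV=O(N^{-d-3})$. On $D_N$, the function $u$ is bounded below by a positive constant and $\Lambda_N\ge\frac12e^{-|h-Z|^2/2}$. The integral over $D_N$ is therefore at least $c\epsilon^d$ for some $c>0$, and (b) follows. □

PROOF OF THEOREM 1. Since $p_u(y|x^{(N)})/p(y|\theta)=I_{N+1}(u)/I_N(u)$, Lemma 1(a) shows that for large $N$ the risk is finite and

$$R_N(\theta,u)=\mathrm E\log I_N(u)-\mathrm E\log I_{N+1}(u).\tag{6}$$

Let $Q_u$ denote the posterior distribution of $h$ under the prior $u\,dV$, conditioned on $|h|\le N^\eta$. Square brackets denote integration against it.

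Both parts of the proof use the following instance of Taylor's formula. Suppose that $f(0)=1$ and that the first three derivatives of $f$ are $O^*(1)$ on $D_N$. Let $a$ and $A$ be the gradient and Hessian of $f$ at $0$. Then

$$\log Q_u[f(\epsilon h)]=\epsilon\,a\cdot Q_u[h]+\frac{\epsilon^2}2\big\{Q_u[h^\top Ah]-(a\cdot Q_u[h])^2\big\}+O^*(\epsilon^3).\tag{7}$$

*The case $\theta\ne\xi$.* Take $f=G/G(\theta)$ and put $L_N=\mathrm E\log\{I_N(f)/I_N(1)\}$. By (6), the risk difference in (3) is $L_{N+1}-L_N$.

Write $\langle\cdot\rangle$ for the average over $h\sim\mathrm N_d(Z,I)$. It maps polynomials in $(h,\mathbf Z)$ to polynomials in $\mathbf Z$. On $\Omega_N$, the region $|h|>N^\eta$ contributes negligibly to such averages. Expand the exponential in Lemma 1(c), integrate, and divide by the total mass. For each polynomial $F(h)$ this gives, on $\Omega_N$,

$$Q_1[F]=\langle F\rangle+\epsilon\{\langle F\rho_1\rangle-\langle F\rangle\langle\rho_1\rangle\}+\epsilon^2F_2+\epsilon^3F_3+O^*(\epsilon^4),\tag{8}$$

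where $F_2$ and $F_3$ are polynomials in $\mathbf Z$. For $F=h_i$, Gaussian integration by parts shows that the coefficient of $\epsilon$ is

$$\beta_i=\Big\langle\frac{\partial\rho_1}{\partial h_i}\Big\rangle=Z_{ij}Z_j+\tfrac12\mu_{ijk}(Z_jZ_k+\delta_{jk}).$$

The key point is that, by (2) and (5),

$$\mathrm E\beta_i=\mathrm E\ell_{ij}\ell_j+\mathrm E\ell_{ijj}=-\partial_jg_{ij}(0)=0.\tag{9}$$

Now apply (8) to the Taylor terms of degrees one to four of $f(\epsilon h)$, and expand the logarithm. By Lemma 1(b), on $\Omega_N$,

$$\log\frac{I_N(f)}{I_N(1)}=\log Q_1[f(\epsilon h)]+O(N^{-3})=\sum_{k=1}^4\epsilon^kP_k(\mathbf Z)+O^*(\epsilon^5),\tag{10}$$

where the polynomials $P_k$ do not depend on $N$. The first two are read from (7) and (8):

$$P_1=a\cdot Z,\qquad P_2=a\cdot\beta+\tfrac12(Z^\top AZ+\operatorname{tr}A)-\tfrac12(a\cdot Z)^2.$$

Thus $\mathrm EP_1=0$, and by (9), $\mathrm EP_2=c_2:=\operatorname{tr}A-|a|^2/2$ for every $N$. About $P_3$ and $P_4$ we need only know that their expectations are polynomials in $\epsilon$.

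The complement of $\Omega_N$ contributes negligibly to the expectations of the left side of (10), by Lemma 1(a), and of the $P_k$, by the Cauchy–Schwarz inequality. Hence, for some constants $c_3$ and $c_4$,

$$L_N=c_2N^{-1}+c_3N^{-3/2}+c_4N^{-2}+o(N^{-2}).$$

The terms with $c_3$ and $c_4$ have increments $o(N^{-2})$, so

$$N^2(L_{N+1}-L_N)\to-c_2=\tfrac12\|\nabla\log G(\theta)\|_g^2-\frac{\Delta G(\theta)}{G(\theta)}.\tag{11}$$

Since $\Delta G(\theta)=0$, this is (3).

*The case $\theta=\xi$.* This time take $f(t)=p(y|t)/p(y|0)$. Then $a$ and $A$ depend only on $y$, have moments of all orders, and satisfy $\mathrm Ea=0$, $\mathrm EA=0$ and $\mathrm Eaa^\top=I$. Note that $D_{N+1}\subset D_N$. On the event $\Omega_N\cap\Omega_{N+1}\cap\{H(y)\le N^\eta\}$, Lemma 1(b) therefore gives

$$\log\{I_{N+1}(u)/I_N(u)\}=\log Q_u[f(\epsilon h)]+O(N^{-3}),$$

and (7) applies. The complement of this event contributes negligibly to (6), by Lemma 1(a), and to the expectations of the explicit terms of (7), since $|h|\le N^\eta$. We may thus integrate these terms over all $y$, with $x^{(N)}$ restricted only to $\Omega_N$. The result is

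$$2NR_N(\xi,u)=\mathrm E\{|Q_u[h]|^2;\Omega_N\}+O^*(\epsilon),\qquad u\in\{1,G\}.\tag{12}$$

By Lemma 1(c), $Q_1[h]=Z+O^*(\epsilon)$ on $\Omega_N$. It remains to show that $Q_G[h]$ is shorter than $Z$ by a sufficient margin.

Let $\gamma(s)=s^{2-d}$ if $d\ge3$ and $\gamma(s)=c_0-\log s$ if $d=2$. Put

$$v(h)=\gamma(\epsilon|h|)\,\mathbf 1\{|h|\le N^\eta\}.$$

Let $\tilde Q_z$ be the distribution with density proportional to $v(h)\varphi(h-z)$, and let $b(z)$ be its mean. When $d=2$, we have $\gamma(|t|)\ge\frac14\log N$ on $D_N$ for large $N$. So in every dimension (1) gives $G=\gamma(|t|)\{1+o(\kappa_N)\}$ uniformly on $D_N$. With Lemma 1(c), this yields

$$dQ_G/d\tilde Q_Z=1+o(\kappa_N)\quad\text{uniformly on }\Omega_N.\tag{13}$$

The function $v$ is nonnegative and radially nonincreasing, so $v(h)=\int\mathbf 1\{|h|\le s\}\,\nu(ds)$ for a positive measure $\nu$. Consequently $\tilde Q_z$ is a mixture over $s$ of the laws $\mathrm N_d(z,I)$ conditioned on $|h|\le s$, with weights proportional to $\{\int_{|h|\le s}\varphi(h-z)\,dh\}\,\nu(ds)$. Each component has two properties.

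1. Its mean of $|h|^2$ is at most $|z|^2+d$, because the conditioning discards only the largest values of $|h|$.
2. Its mean vector has length at most $\min(s,|z|)$. The bound $s$ is clear. By symmetry the mean is parallel to $z$. On each line parallel to $z$, the law is $\mathrm N(|z|,1)$ conditioned on an interval symmetric about $0$. Reflection about $0$ shows that the mean of this law is at least $0$, and reflection about $|z|$ shows that it is at most $|z|$.

Property 1 and (13) give $|Q_G[h]|^2=|b(Z)|^2+o(\kappa_N)(|Z|^2+d)$ on $\Omega_N$. Hence (12) yields

$$2N\{R_N(\xi,1)-R_N(\xi,G)\}=\mathrm E\{|Z|^2-|b(Z)|^2;\Omega_N\}+o(\kappa_N).\tag{14}$$

By property 2, the integrand is nonnegative.

Suppose now that $2\le|z|\le3$, and let $\lambda$ be the total weight of the components with $1/2\le s\le1$. The normalizing constant $\int v(h)\varphi(h-z)\,dh$ is at most $C\gamma(\epsilon)$, since $v\le\gamma(\epsilon)|h|^{2-d}$ for $d\ge3$ and $v\le\gamma(\epsilon)+\log_+(1/|h|)$ for $d=2$. Thus, for positive constants $c$ and $c'$,

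$$\lambda\ge c\,\frac{\gamma(\epsilon/2)-\gamma(\epsilon)}{\gamma(\epsilon)}\ge c'\kappa_N.$$

Property 2 gives $|b(z)|\le\lambda+(1-\lambda)|z|\le|z|-\lambda$, and so $|z|^2-|b(z)|^2\ge2c'\kappa_N$. By the central limit theorem, the probability of $\Omega_N\cap\{2\le|Z|\le3\}$ has a positive limit. Therefore (14) implies (4).

Together, (3) and (4) establish asymptotic domination. □

The improvement is strict at $\xi$ and wherever $\nabla G\ne0$. If $G$ has a critical point, the limit (3) is zero there, as is the corresponding coefficient in [9].

Harmonicity was not used in deriving (11). The same proof applies to any smooth $u>0$ for which (A2) also holds with $u\,dV$ in place of $dV$, and it gives

$$N^2\{R_N(\theta,1)-R_N(\theta,u)\}\to-2\,\frac{\Delta\sqrt u}{\sqrt u}(\theta).$$

This is the formula behind the superharmonicity criteria of [9].

**3. Examples.** Condition (A2) follows from two more familiar conditions.

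**(B1)** $\mathrm E\,I_n(1)^s<\infty$ for some $n$ and some $s\in(0,1]$.

**(B2)** For every neighborhood $B$ of $\theta$ there is $c>0$ such that $\mathrm P(\sup_{M\setminus B}\Lambda_N>e^{-cN})$ is negligible.

To see this, apply (B2) to the last $N-n$ observations. Outside an event of negligible probability,

$$\int_{M\setminus B}\Lambda_N\,dV\le e^{-c(N-n)}I_n(1),$$

and there we use $\log(1+x)\le x^s/s$. On the exceptional event we use the Cauchy–Schwarz inequality. This is possible because the conditional Jensen inequality gives $\mathrm E\,I_N(1)^s\le\mathrm E\,I_n(1)^s$, so that $\log\{1+I_N(1)\}$ is bounded in $L^2$.

A minimal exponential family with open natural parameter space satisfies (A1), and it also satisfies (B2). Indeed, $N^{-1}\log\Lambda_N$ is concave in the natural parameter and vanishes at $\theta$. Except with exponentially small probability, it is below a negative constant on a small sphere around $\theta$, and hence everywhere outside that sphere. Only (B1) remains to be checked in the following models, all considered in [9]. By invariance, it suffices to check it at one parameter value.

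EXAMPLE 1 (*Normal mean*). For $\mathrm N_d(\mu,I)$ at $\mu=0$, we have $I_1(1)\propto\exp(|x(1)|^2/2)$, so (B1) holds with $s=1/2$. For $d\ge3$, the Green prior is Stein's prior $|\mu-\xi|^{2-d}\,d\mu$, and the limit (3) is $(d-2)^2/(2|\mu-\xi|^2)$.

EXAMPLE 2 (*Normal mean and variance*). For $\mathrm N(\mu,\sigma^2)$ at $(\mu,\sigma)=(0,1)$,

$$I_2(1)\propto|x(1)-x(2)|^{-2}\exp[\{x(1)^2+x(2)^2\}/2],$$

so (B1) holds with $s=1/4$. The model manifold is a hyperbolic plane, and Theorem 1 applies with $d=2$.

EXAMPLE 3 (*The $2\times2$ Wishart model*). For $X\sim W_2(m,\Sigma)$ with $m\ge2$, at $\Sigma=I$, we have $I_1(1)\propto|X|^{-m/2}\exp(\operatorname{tr}X/2)$. Its $s$th moment is finite when $m(1-s)>1$, so $s=1/4$ will do. The model manifold is the product of a line and a hyperbolic plane. It has a Green function, and Theorem 1 applies with $d=3$.
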